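\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\U}{\mathbf U}
\newcommand{\Y}{\mathbf Y}
\newcommand{\bS}{\mathbf S}
\newcommand{\WW}{\mathbb W}
\newcommand{\cC}{\mathcal C}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\gfin}{\mathfrak g_{fin}}
\newcommand{\gaff}{\mathfrak g_{aff}}
\newcommand{\gtor}{\mathfrak g_{tor}}
\newcommand{\gcur}{\mathfrak g_{tor}^+}
\newcommand{\bpi}{{\boldsymbol\pi}}
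\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Reciprocity for toroidal Lie algebras]{A Peter--Weyl theorem and BGG reciprocity\\ for toroidal Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An integrable positive energy representation of an affine Lie algebra is completely reducible. This fails once a second loop variable is added. Chari and Le \cite{CL} began the study of the resulting indecomposable representations. They defined Weyl modules for the double affine algebra, showed that their irreducible quotients are tensor products of evaluation modules, and proved that they are usually reducible. They were guided by the analogy with modular representation theory, and expected these modules to be classical limits of irreducible representations of a quantum algebra.

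In the modular theory, what makes Weyl modules control the whole category is a reciprocity law: projective modules are filtered by Weyl modules, and the multiplicities are the decomposition numbers. For the current algebra of a finite--dimensional simple Lie algebra such a law, known as BGG reciprocity, was conjectured by Bennett, Chari and Manning. It was proved for $sl_2$ in \cite{BCM}, for $sl_n$ in \cite{BBCKL} and in general by Chari and Ion \cite{CI}. It leads to a highest weight structure \cite{Kh}, \cite{Kl} and to a Peter--Weyl theorem \cite{FKM}. The counterpart for quantum affine algebras is the cell structure of Beck and Nakajima \cite{BN}; see also \cite{Fuj}. With two loop variables, Kodera \cite{Ko} determined the Weyl modules of level one, but we know of no published description of the projective modules.

In this paper we prove the Peter--Weyl theorem and BGG reciprocity, at every positive level, for the toroidal Lie algebras of simply--laced type and rank at least two. Let $\Pi$ be a set of dominant weights of a fixed positive level which is bounded above and closed downwards. Let $\bS_\Pi$ be the algebra whose modules are the integrable representations with dominant weights in $\Pi$. Theorem \ref{PW} gives a chain of ideals in $\bS_\Pi$ with
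$$\operatorname{gr}\bS_\Pi\ \cong\ \bigoplus_{\lambda\in\Pi}\WW(\lambda)\otimes_{A_\lambda}\WW(\lambda)^\tau .$$
Here $\WW(\lambda)$ is the global Weyl module, $A_\lambda$ is its highest weight algebra and $\tau$ turns left modules into right modules. The same theorem shows that the affine Yangian gives a flat deformation of $\bS_\Pi$, so that the whole category is a classical limit. We deduce that the projective cover of an irreducible module has a finite filtration by global Weyl modules, with
$$\big(P_\Pi(\mu):\WW(\lambda)\big)_q=\big[W(\lambda):V(\mu)\big]_q ,$$
where $W(\lambda)$ is the local Weyl module. We also obtain the characters of all the projective covers, and the vanishing of all higher extensions between global Weyl modules and duals of local ones.

The method of \cite{CI} is not available here. There the projective module is induced, so its character is known in advance and can be compared with a Cauchy identity for Macdonald polynomials. In the toroidal case the graded pieces of the induced module have infinite--dimensional weight spaces and unbounded energy, and the character of its bounded quotients is part of the problem. We argue instead with idempotent ideals, as is done for generalized Schur algebras \cite{Do}, \cite{DG}. This requires a non--degenerate contravariant form on the global Weyl module. For the Lie algebra the form is degenerate, already in level one. We therefore run the argument for the Yangian, where quiver varieties give non--degeneracy, and the filtration obtained there supplies the flatness needed to return to the Lie algebra.

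We work with the universal central extension, because this is the algebra which the Yangian deforms. The algebra of \cite{CL} is a central quotient of it, with the same irreducible highest weight modules but smaller Weyl modules \cite{Ko}. We make no claim of reciprocity for that quotient, nor for $sl_2$ or the non--simply--laced types.

Section 2 fixes the notation, and Section 3 collects the known results on Weyl modules and quiver varieties that we use. Section 4 is preparatory and identifies the Weyl modules with Nakajima's standard modules. The Peter--Weyl theorem is proved in Section 5, and the reciprocity law and the results on extensions in Section 6. In these sections the second variable is polynomial. In Section 7 we pass to Laurent polynomials and to ungraded modules.

\section{Preliminaries}

\subsection{}
Let $\gfin$ be a complex simple Lie algebra of type $A_n$ ($n\ge2$), $D_n$ or $E_n$, and let
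$$\gaff=\gfin\otimes\C[t_1^{\pm1}]\oplus\C c_1\oplus\C d_1$$
be the affine algebra, with Cartan subalgebra $\fh$. Its Cartan matrix $(a_{ij})$ is indexed by $I=\{0,\dots,n\}$, and the off--diagonal entries are $0$ or $-1$. We write $\alpha_i$, $h_i$, $\omega_i$ for the simple roots, simple coroots and fundamental weights. Let $\delta=\sum m_i\alpha_i$ be the minimal positive imaginary root, so that $c_1=\sum m_ih_i$. Set $P=\bigoplus\Z\omega_i\oplus\Z\delta$ and $Q^+=\sum\Z_{\ge0}\alpha_i$, and write $\mu\le\lambda$ if $\lambda-\mu\in Q^+$. For $\lambda$ in the set $P^+$ of dominant weights, $V(\lambda)$ is the irreducible $\gaff$--module of highest weight $\lambda$.

Fix an integer $k\ge1$, and let $P_k$ and $P_k^+$ be the sets of weights and of dominant weights with $\gamma(c_1)=k$. Every $\gamma\in P_k$ has a unique dominant conjugate $\gamma^+$ under the Weyl group, and $\gamma\le\gamma^+$.

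\subsection{}
For $R=\C[t_1^{\pm1},t_2^{\pm1}]$ let
$$\gtor=\gfin\otimes R\ \oplus\ \Omega^1_R/dR\ \oplus\ \C d_1$$
be the universal central extension of $\gfin\otimes R$, with $d_1$ adjoined. Define $\gcur$ in the same way from $\C[t_1^{\pm1},t_2]$. It is graded by the degree in $t_2$, and its part of degree zero is $\gaff$. By \cite[Proposition 3.5]{MRY}, $\gtor$ is generated by $d_1$, a central element $c_2$ and elements $x^\pm_{i,r}$, $h_{i,r}$ ($i\in I$, $r\in\Z$) of $\fh$--weights $\pm\alpha_i$ and $0$. Here $h_{i,0}=h_i$, and the remaining defining relations are
\begin{equation}\label{mry}
\begin{gathered}
{}[h_{i,r},h_{j,s}]=ra_{ij}\delta_{r,-s}c_2,\qquad
[x^+_{i,r},x^-_{j,s}]=\delta_{ij}(h_{i,r+s}+r\delta_{r,-s}c_2),\\
[h_{i,r},x^\pm_{j,s}]=\pm a_{ij}x^\pm_{j,r+s},\qquad
[x^\pm_{i,r},x^\pm_{i,s}]=0,\qquad
(\ad x^\pm_{i,0})^{1-a_{ij}}x^\pm_{j,s}=0\quad(i\ne j).
\end{gathered}
\end{equation}
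Omitting $c_2$ and the generators with $r<0$ gives a presentation of $\gcur$ \cite[Proposition 4.4]{GRW}.

For a graded weight module we set $\ch M=\sum\dim M_\gamma[d]\,q^de^\gamma$. Let $\U^-\subset\U(\gcur)$ be the subalgebra generated by the $x^-_{i,r}$. It is the enveloping algebra of the sum of the weight spaces of $\gcur$ of negative weight \cite[Section 2.3]{Ko}. The space of weight $-l\delta$ is spanned by $\fh_{fin}\otimes t_1^{-l}\C[t_2]$ and by one central element in each positive degree. Hence
\begin{equation}\label{chU}
\ch\U^-=\prod_{r\ge0}\Big(\prod_{\alpha>0\ \mathrm{real}}(1-q^re^{-\alpha})\prod_{l\ge1}(1-q^re^{-l\delta})^n(1-q^{r+1}e^{-l\delta})\Big)^{-1}.
\end{equation}

\subsection{}
The affine Yangian $\Y$ is the $\C[\hbar]$--algebra generated by $d_1$ and $x^\pm_{i,r}$, $h_{i,r}$ ($i\in I$, $r\ge0$). The generators have the same $\fh$--weights as above, and satisfy
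\begin{gather*}
[h_{i,r},h_{j,s}]=0,\qquad [x^+_{i,r},x^-_{j,s}]=\delta_{ij}h_{i,r+s},\\
[h_{i,r+1},x^\pm_{j,s}]-[h_{i,r},x^\pm_{j,s+1}]=\pm\tfrac12\hbar a_{ij}(h_{i,r}x^\pm_{j,s}+x^\pm_{j,s}h_{i,r}),\\
[x^\pm_{i,r+1},x^\pm_{j,s}]-[x^\pm_{i,r},x^\pm_{j,s+1}]=\pm\tfrac12\hbar a_{ij}(x^\pm_{i,r}x^\pm_{j,s}+x^\pm_{j,s}x^\pm_{i,r}),\\
\operatorname{Sym}_{r_1,\dots,r_b}[x^\pm_{i,r_1},[\cdots,[x^\pm_{i,r_b},x^\pm_{j,s}]\cdots]]=0\qquad(i\ne j,\ b=1-a_{ij}).
\end{gather*}
It is graded by $\deg x^\pm_{i,r}=\deg h_{i,r}=r$ and $\deg\hbar=1$. At $\hbar=0$ these relations imply \eqref{mry}. They also hold in $\gcur$, because $\alpha_i+\alpha_j\neq\delta$. Thus
$$\Y/\hbar\Y=\U(\gcur).$$
The relations give $\Y=\Y^-\Y^0\Y^+$, where $\Y^\pm$ is generated by the $x^\pm_{i,r}$ and $\Y^0$ by $d_1$ and the $h_{i,r}$. Let $\tau$ be the anti--involution of $\Y$ which fixes $\Y^0$ and exchanges $x^+_{i,r}$ with $x^-_{i,r}$. For a left module $M$, the right module obtained by means of $\tau$ is denoted by $M^\tau$. For a weight module $M$ of $\gcur$ we make $M^\vee=\bigoplus M_\gamma^*$ into a left module by means of $\tau$.

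\subsection{}\label{trunc}
We now introduce the categories to be studied.

\begin{defn}
A \emph{truncation} is a subset $\Pi\subset P_k^+$ on which $\lambda(d_1)$ is bounded above, and which contains with $\lambda$ every dominant $\mu\le\lambda$. Set $\overline\Pi=\{\gamma\in P_k:\gamma^+\in\Pi\}$, and let $\cC_\Pi$ be the category of $\gcur$--modules $M$ with $M=\bigoplus_{\gamma\in\overline\Pi}M_\gamma$.
\end{defn}

The set $P_k^+$ is finite modulo $\Z\delta$. Hence only finitely many elements of $\overline\Pi$ lie above a given weight. We can also enumerate
\begin{equation}\label{enum}
\Pi=\{\lambda_1,\lambda_2,\dots\}\quad\text{so that $\lambda_j$ is maximal in }\Pi_j=\{\lambda_j,\lambda_{j+1},\dots\},
\end{equation}
and each $\Pi_j$ is again a truncation. Moreover $(\gamma,\gamma)$ is bounded above on $\overline\Pi$, so $\overline\Pi$ meets each line in the direction of a real root in a finite set. It follows that a weight module for $\gcur$, $\gtor$ or $\Y$ with weights in $\overline\Pi$ is integrable, and that its set of weights is stable under the Weyl group. Its cyclic $\gaff$--submodules lie in category $\mathcal O$, so it is completely reducible over $\gaff$ \cite[Theorem 10.7]{K}.

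The union $\cC$ of the categories $\cC_\Pi$ consists of all integrable modules of level $k$ on which the eigenvalues of $d_1$ are integers and are bounded above. We do not assume that weight spaces are finite--dimensional. When they are, the module is called \emph{admissible}, and composition multiplicities are defined as in \cite[Section 9.6]{K}.

Let $\dot\Y=\bigoplus_{\gamma\in P_k}\Y/\sum_{h\in\fh}\Y(h-\gamma(h))$ be the modified form of $\Y$, with its orthogonal idempotents $1_\gamma$. Set
$$\bS^\hbar_\Pi=\dot\Y\big/\big(1_\gamma:\gamma\notin\overline\Pi\big),\qquad \bS_\Pi=\bS_\Pi^\hbar/\hbar\bS_\Pi^\hbar .$$
These algebras are non--negatively graded, and $\tau$ acts on them, fixing each $1_\gamma$. The $\bS_\Pi$--modules $M$ with $M=\bigoplus 1_\gamma M$ are exactly the objects of $\cC_\Pi$.

\section{Weyl modules and quiver varieties}

\subsection{}\label{weyl}
For $\lambda\in P_k^+$, the \emph{global Weyl module} $\WW(\lambda)$ is the $\gcur$--module generated by a vector $w_\lambda$ of weight $\lambda$ with the relations
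$$x^+_{i,r}w_\lambda=0,\qquad (x^-_{i,0})^{\lambda(h_i)+1}w_\lambda=0 .$$
By \cite{CP} and \cite[Section 3]{Ko}, its highest weight space is the algebra
$$A_\lambda=\bigotimes_{i\in I}\C[z_{i,1},\dots,z_{i,\lambda(h_i)}]^{S_{\lambda(h_i)}},\qquad h_{i,r}\mapsto\sum_a z_{i,a}^r .$$
This algebra acts on $\WW(\lambda)$ on the right, and the weight spaces are finitely generated over it. The same statements hold for $\gtor$, with $c_2$ acting as zero and with Laurent polynomials in the $z_{i,a}$.

We write $\bpi$ for a pair consisting of a weight $\lambda\in P_k^+$ and a maximal ideal of $A_\lambda$. The \emph{local Weyl module} $W(\bpi)$ is the fibre of $\WW(\lambda)$ at this ideal. Its unique irreducible quotient $V(\bpi)$ is a tensor product of evaluation modules of positive level, at the distinct values $t_2=z_{i,a}$ \cite{CL}. Every irreducible admissible object of $\cC$ is generated by a highest weight vector, and so is some $V(\bpi)$. Comparing highest weights gives $V(\bpi)^\vee\cong V(\bpi)$. When all $z_{i,a}$ are zero we write $W(\lambda)$ for the local Weyl module. It is graded, and its irreducible quotient is $V(\lambda)$.

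\subsection{}
We recall Nakajima's varieties \cite{N1}, \cite{N2}. Let $\lambda\in P^+$ be of any level and let $\beta=\sum b_i\alpha_i\in Q^+$. Take $I$--graded vector spaces $E$ and $D$ with $\dim E_i=b_i$ and $\dim D_i=\lambda(h_i)$. The quiver variety $\fM(\beta,\lambda)$ is smooth and symplectic. The central fibre of its map to the affine quiver variety is a projective Lagrangian subvariety $\fL(\beta,\lambda)$.

The points of $\fL(\beta,\lambda)$ are the $\prod GL(E_i)$--orbits of pairs $(B,\eta)$. Here $B$ is a nilpotent representation of the preprojective algebra on $E$, and $\eta:E\to D$ is a graded map whose kernel contains no non--zero subrepresentation. Let $\soc_iB\subset E_i$ be the common kernel of the arrows leaving the vertex $i$. Since $B$ is nilpotent, the condition on $\eta$ says that
\begin{equation}\label{stab}
\eta_i\text{ is injective on }\soc_iB\ \text{ for all }i\in I .
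\end{equation}

The group $G=\prod GL(D_i)\times\C^*$ acts on both varieties, and $H_G^*(pt)=A_\lambda[\hbar]$. A one--parameter subgroup of its maximal torus $T$ contracts the affine quiver variety to the origin, so that $\fM(\beta,\lambda)^T\subset\fL(\beta,\lambda)$. Using Borel--Moore homology with complex coefficients, set
$$H_\hbar(\lambda)=\bigoplus_\beta H^G_*(\fL(\beta,\lambda)),\qquad H(\lambda)=\bigoplus_\beta H_*(\fL(\beta,\lambda)).$$
The summand indexed by $\beta$ is given the weight $\lambda-\beta$, and is graded by complex codimension in $\fL(\beta,\lambda)$. Let $v_\lambda$ be the class of the point $\fL(0,\lambda)$, and let $\mathcal E_i$ be the tautological bundles.

\begin{thm}\label{nak}
\begin{enumerate}
\item[(i)] $\fL(\beta,\lambda)$ is non--empty exactly when $\lambda-\beta$ is a weight of $V(\lambda)$. Its odd homology vanishes and its cycle map is an isomorphism. Consequently the weight spaces of $H_\hbar(\lambda)$ are free of finite rank over $A_\lambda[\hbar]$, and the fibre of $H_\hbar(\lambda)$ at the origin is $H(\lambda)$.
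\item[(ii)] $H_\hbar(\lambda)$ is a graded $(\Y,A_\lambda[\hbar])$--bimodule. Consider the smooth Hecke correspondence of pairs $E^1\subset E^2$ with $E^2/E^1$ of dimension $\alpha_i$. Up to signs depending on the weight, $x^-_{i,r}$ acts by convolution with $c_1(\mathcal E^2_i/\mathcal E^1_i)^r$ on this correspondence, and $x^+_{i,r}$ acts by its transpose. Modulo $\hbar$, the element $h_{i,r}$ acts as the $r$th power sum of the Chern roots of $D_i-\sum_ja_{ij}\mathcal E_j$.
\item[(iii)] $H(\lambda)=\U^-v_\lambda$.
\end{enumerate}
\end{thm}

Part (i) is in \cite{N2} and \cite[Section 7]{N3}. Part (ii) is the theorem of Varagnolo, together with the remark following it, in \cite[Section 4]{V}. Part (iii) is Nakajima's cyclicity theorem \cite[Propositions 12.3.2 and 13.3.1]{N3}; for its homological form see \cite{KN}, \cite{SV} and \cite[Section 2]{HMSW}.

\subsection{}
For partitions $\sigma,\sigma'$ let $\langle\sigma,\sigma'\rangle=\sum_{a,b}\min(\sigma_a,\sigma'_b)$. Let $\ell(\sigma)$ be the number of parts of $\sigma$, and put $b_\sigma(q)=\prod_j(1-q)\cdots(1-q^{n_j})$, where $n_j$ is the multiplicity of $j$ in $\sigma$. Summing over $I$--tuples of partitions, define
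$$F_\lambda=\sum_{(\sigma^i)}\frac{q^{\sum_i\lambda(h_i)\ell(\sigma^i)-\frac12\sum_{i,j}a_{ij}\langle\sigma^i,\sigma^j\rangle}}{\prod_ib_{\sigma^i}(q^{-1})}\ e^{-\sum_i|\sigma^i|\alpha_i}.$$
The coefficient of each $e^{-\beta}$ is a finite sum, which we expand as a Laurent series in $q$.

\begin{thm}\label{hausel}
We have $\ch H(\lambda)=e^\lambda F_\lambda/F_0$ and $\ch\U^-=1/F_0$.
\end{thm}

The first equality is Hausel's formula \cite{Ha}. For the second, Hua \cite{Hua} proved that $F_0=\prod_{\beta,j}\prod_{r\ge0}(1-q^{j+r}e^{-\beta})^{c_{\beta,j}}$, where $\sum_jc_{\beta,j}q^j$ is the Kac polynomial of $\beta$. For an affine quiver this polynomial is $1$ at a real root, $n+q$ at an imaginary root and $0$ otherwise. Now compare with \eqref{chU}.

\section{The structure of the Weyl modules}

In finite type, the local Weyl module is identified with $H(\lambda)$ in \cite{KN}, using the known dimension of the former. In affine type the character in level one is in \cite{Ko}. We need arbitrary level and know no published reference, so we give a proof. It starts from the fact that $H(\lambda)$ approximates $\U^-$ for large $\lambda$; compare \cite{DPSSV}, where $\U^-$ is identified with a cohomological Hall algebra.

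\subsection{}
We begin with the graded local module.

\begin{prop}\label{local}
For $\lambda\in P_k^+$, the assignment $w_\lambda\mapsto v_\lambda$ is an isomorphism $W(\lambda)\to H(\lambda)$.
\end{prop}

\begin{proof}
By Theorem \ref{nak} the map is well defined and surjective. Let $\U_i=\C[x^-_{i,r}:r\ge0]$ and let $K_i\subset\U_i$ be the annihilator of $v_\lambda$. Since $\fL(l\alpha_i,\lambda)$ is the Grassmannian $\Gr(l,D_i)$, we have $\dim\U_i/K_i=2^{\lambda(h_i)}$. This is the dimension of the local Weyl module of $sl_2[t]$ with highest weight $\lambda(h_i)$ \cite{CP}, \cite{CLo}. Hence $K_i$ also kills the generator of $W(\lambda)$, and we have surjections
\begin{equation}\label{surj}
\U^-\Big/\sum_i\U^-K_i\longrightarrow W(\lambda)\longrightarrow H(\lambda).
\end{equation}
We say that a vector has bidegree $(\beta,d)$ if it has degree $d$ and its weight is $\beta$ below the highest weight. It suffices to show that the two ends of \eqref{surj} have the same dimension in each bidegree.

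Choose $\lambda'\in P^+$ with $\lambda'(h_i)\ge\lambda(h_i)$ for all $i$, and write its framing space as $D'=D\oplus D''$. For $J\subset I$ let $\lambda^J$ be a weight which agrees with $\lambda$ on the $h_i$ with $i\in J$, and with $\lambda'$ on the others. Let $X_i\subset\fL(\beta,\lambda')$ be the closed subset where the component $E_i\to D_i$ of $\eta_i$ is not injective on $\soc_iB$. Let $T_i\subset H(\lambda')$ be the span, over all $\beta$, of the classes of subvarieties of $X_i$.

By \eqref{stab}, the complement of $\bigcup_{i\in J}X_i$ is a vector bundle over $\fL(\beta,\lambda^J)$, with fibre $\bigoplus_{i\in J}\Hom(E_i,D''_i)$. An irreducible subvariety of $\bigcup_{i\in J}X_i$ lies in one of the $X_i$. The localization sequence and homotopy invariance for Chow groups \cite[Proposition 1.8 and Theorem 3.3]{Ful}, together with Theorem \ref{nak}(i), therefore give an isomorphism of bigraded spaces
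\begin{equation}\label{chow}
H(\lambda')\Big/\sum_{i\in J}T_i\ \cong\ H(\lambda^J).
\end{equation}

We claim that
\begin{equation}\label{incl}
\U^-K_i\,v_{\lambda'}\subset T_i .
\end{equation}
If $E^1\subset E^2$ is a point of a Hecke correspondence and $E^1$ lies in $X_i$, then so does $E^2$, because the socle of $E^1$ is contained in that of $E^2$. The operator $x^-_{j,r}$ is composed of a Gysin pull--back between smooth varieties, a power of a Chern class and a proper push--forward. All three are defined on Chow groups with supports. So $T_i$ is stable under $\U^-$, and it remains to show that $K_iv_{\lambda'}\subset T_i$.

The part of $\U_i$ of weight $-l\alpha_i$ can be identified with the symmetric polynomials in $l$ variables, in such a way that $\ad h_{i,r}$ is multiplication by $-2$ times the $r$th power sum $p_r$. Each of its elements is thus of the form $u=f(\ad h_{i,1},\ad h_{i,2},\dots)(x^-_{i,0})^l$ for a polynomial $f$. By Theorem \ref{nak}(ii),
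$$uv_\lambda=c\,\xi\cap[\Gr(l,D_i)],\qquad uv_{\lambda'}=c'\,\xi\cap[\Gr(l,D'_i)],\qquad \xi=f\big(-2p_1(\mathcal E_i),-2p_2(\mathcal E_i),\dots\big),$$
for scalars $c,c'$. By $sl_2$--theory, $c\ne0$ whenever $\Gr(l,D_i)$ is non--empty. If $u\in K_i$, then $\xi$ vanishes on $\Gr(l,D_i)$. It then vanishes on the complement of $X_i$ in $\Gr(l,D_i')$, where $\mathcal E_i$ is pulled back from $\Gr(l,D_i)$. So $uv_{\lambda'}\in T_i$, which proves \eqref{incl}.

Now fix a bidegree $(\beta,d)$ and take all $\lambda'(h_j)$ large. The terms of $F_{\lambda^J}$ in which $\sigma^j\ne\emptyset$ for some $j\notin J$ then contribute nothing to the coefficient of $q^de^{-\beta}$ in $F_{\lambda^J}/F_0$. For $J=\emptyset$, Theorem \ref{hausel} shows that the surjection
$$\phi:\U^-\to H(\lambda'),\qquad u\mapsto uv_{\lambda'},$$
is bijective in bidegree $(\beta,d)$. For $J=\{i\}$ it shows that the dimension of $H(\lambda^{\{i\}})$ in this bidegree is the corresponding coefficient of
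$$\frac{F^i_\lambda}{F_0}=\frac1{F_0}\cdot F_0^i\cdot\frac{F_\lambda^i}{F_0^i}=\frac{\ch\U^-}{\ch\U_i}\,\ch(\U_i/K_i)=\ch(\U^-/\U^-K_i).$$
Here $F^i_\lambda$ is obtained from $F_\lambda$ by setting $e^{-\alpha_j}=0$ for $j\ne i$, and the last equality is the Poincar\'e--Birkhoff--Witt theorem. By \eqref{chow}, the subspaces $\phi(\U^-K_i)\subset T_i$ have the same codimension in bidegree $(\beta,d)$, so they coincide there. Hence $\phi$ identifies $\U^-/\sum_i\U^-K_i$ with $H(\lambda')/\sum_iT_i$ in this bidegree. By \eqref{chow} with $J=I$ the latter space is isomorphic to $H(\lambda)$, and the proposition follows.
\end{proof}

\subsection{}\label{defW}
Let $\WW_\hbar(\lambda)$ be the universal $\Y$--module which is generated by a vector $w_\lambda$ of weight $\lambda$ and all of whose weights $\gamma$ satisfy $\gamma^+\le\lambda$. The universal properties give $\WW_\hbar(\lambda)/\hbar\WW_\hbar(\lambda)=\WW(\lambda)$.

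Suppose that $\lambda$ is maximal in a truncation $\Pi$. Then $\lambda+\alpha_i\notin\overline\Pi$, so $x^+_{i,r}1_\lambda=0$ in $\bS^\hbar_\Pi$ and $\bS^\hbar_\Pi1_\lambda=\Y^-\Y^01_\lambda$. The weights of this module are at most $\lambda$ and are stable under the Weyl group. Therefore
\begin{equation}\label{corner}
\bS^\hbar_\Pi1_\lambda=\WW_\hbar(\lambda),\qquad 1_\lambda\bS^\hbar_\Pi=\WW_\hbar(\lambda)^\tau .
\end{equation}
The highest weight space $B_\lambda=1_\lambda\bS^\hbar_\Pi1_\lambda$ is a quotient of $\Y^0$. So it is a commutative algebra on which $\tau$ is the identity, and it acts on $\WW_\hbar(\lambda)$ on the right. Each weight space of $\WW_\hbar(\lambda)$ carries the $B_\lambda$--bilinear \emph{contravariant form} $(y,y')=\tau(y)y'\in B_\lambda$.

\begin{prop}\label{global}
We have $B_\lambda\cong A_\lambda[\hbar]$. Every weight space of $\WW_\hbar(\lambda)$ is free of finite rank over $B_\lambda$, and its contravariant form has non--zero determinant.
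\end{prop}

\begin{proof}
Theorem \ref{nak} gives a graded map $\varphi:\WW_\hbar(\lambda)\to H_\hbar(\lambda)$ with $w_\lambda\mapsto v_\lambda$. We use twice the following form of Nakayama's lemma. A map of non--negatively graded modules over a connected graded algebra is an isomorphism if its target is free and it is an isomorphism modulo the augmentation ideal.

On highest weight spaces, $\varphi$ is a map of algebras $B_\lambda\to A_\lambda[\hbar]$. Modulo $\hbar$ it is the isomorphism of \ref{weyl}, so it is an isomorphism. The map $\varphi$ is then $A_\lambda[\hbar]$--linear, and modulo the augmentation ideal it is the map of Proposition \ref{local}. So $\varphi$ is an isomorphism, and the freeness follows from Theorem \ref{nak}(i).

For $y,y'\in H^G_*(\fL(\beta,\lambda))$, let $\langle y,y'\rangle\in A_\lambda[\hbar]$ be their intersection in $\fM=\fM(\beta,\lambda)$, pushed forward from $\fL(\beta,\lambda)$ to a point. Extend scalars to the field of fractions of $H_T^*(pt)$. Since $\fM^T\subset\fL(\beta,\lambda)$, the localization theorem shows that every class is pushed forward from $\fM^T$. On that smooth projective variety the pairing is the Poincar\'e pairing twisted by the Euler class of the normal bundle, which is invertible. Hence $\langle\ ,\ \rangle$ is non--degenerate.

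Let $y\ne0$ be a weight vector of $H_\hbar(\lambda)$. The vectors $uv_\lambda$, with $u$ a monomial in the $x^-_{i,r}$, span $H_\hbar(\lambda)$ over $A_\lambda[\hbar]$. So $\langle uv_\lambda,y\rangle\ne0$ for some such $u$ of the appropriate weight. By Theorem \ref{nak}(ii), $x^+_{i,r}$ and $x^-_{i,r}$ are adjoint up to sign, and therefore $\tau(u)y\ne0$. Thus the contravariant form has zero kernel. As $B_\lambda$ is a domain, its determinant is non--zero.
\end{proof}

In particular, $\WW_\hbar(\lambda)$ becomes irreducible over the field of fractions of $A_\lambda[\hbar]$. This is the sense in which the Weyl modules of $\gcur$ are limits of irreducible modules.

\section{A Peter--Weyl theorem}

Let $\Pi$ be a truncation, enumerated as in \eqref{enum}. Let $J^\hbar_j\subset\bS^\hbar_\Pi$ and $J_j\subset\bS_\Pi$ be the two--sided ideals generated by $1_{\lambda_1},\dots,1_{\lambda_j}$, with $J_0^\hbar=0$ and $J_0=0$.

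\begin{thm}\label{PW}
\begin{enumerate}
\item[(i)] We have $\bS^\hbar_\Pi=\bigcup_jJ^\hbar_j$, and multiplication induces isomorphisms of graded bimodules
$$J_j^\hbar/J_{j-1}^\hbar\ \cong\ \WW_\hbar(\lambda_j)\otimes_{A_{\lambda_j}[\hbar]}\WW_\hbar(\lambda_j)^\tau .$$
\item[(ii)] The algebra $\bS^\hbar_\Pi$ is free over $\C[\hbar]$.
\item[(iii)] We have $\bS_\Pi=\bigcup_jJ_j$, and there are isomorphisms of graded bimodules
$$J_j/J_{j-1}\ \cong\ \WW(\lambda_j)\otimes_{A_{\lambda_j}}\WW(\lambda_j)^\tau .$$
The weight spaces of $\WW(\lambda_j)$ are free of finite rank over $A_{\lambda_j}$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $S=\bS^\hbar_\Pi$ and $\lambda=\lambda_1$. The left module $S/S1_\lambda S$ is integrable and $\lambda$ is not one of its weights. So no conjugate $\gamma$ of $\lambda$ is a weight, which means that $1_\gamma\in S1_\lambda S$. Therefore $S/J^\hbar_1=\bS^\hbar_{\Pi_2}$, and by induction
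\begin{equation}\label{quot}
S/J_j^\hbar=\bS^\hbar_{\Pi_{j+1}} .
\end{equation}
In particular $1_\gamma\in J_j^\hbar$ when $\gamma^+=\lambda_j$, so the ideals exhaust $S$. By \eqref{quot} it is enough to prove the isomorphism in (i) for $j=1$.

In view of \eqref{corner}, we must show that the multiplication map
$$1_\gamma S1_\lambda\otimes_{B_\lambda}1_\lambda S1_{\gamma'}\longrightarrow 1_\gamma S1_{\gamma'}$$
is injective for all $\gamma,\gamma'$. By Proposition \ref{global} we can choose $B_\lambda$--bases $(y_a)$ of $1_\gamma S1_\lambda$ and $(y'_b)$ of $1_{\gamma'}S1_\lambda$. Let $\Gamma$ and $\Gamma'$ be their Gram matrices for the contravariant form. Suppose that $\sum_{a,b}y_ac_{ab}\tau(y'_b)=0$ in $S$, with $c_{ab}\in B_\lambda$. Multiplying on the left by the elements $\tau(y_a)$ and on the right by the elements $y'_b$, we get $\Gamma\,(c_{ab})\,\Gamma'=0$. Since $\Gamma$ and $\Gamma'$ have non--zero determinant in the domain $B_\lambda$, all $c_{ab}$ vanish. This proves (i).

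Each quotient $J_j^\hbar/J^\hbar_{j-1}$ is free over $A_{\lambda_j}[\hbar]$, and hence over $\C[\hbar]$. So the filtration splits as a filtration of $\C[\hbar]$--modules, and (ii) follows. The splitting also shows that $J^\hbar_j/\hbar J^\hbar_j$ embeds in $\bS_\Pi$, with image $J_j$, and that $J_j/J_{j-1}$ is the reduction of $J_j^\hbar/J^\hbar_{j-1}$ modulo $\hbar$. Together with Proposition \ref{global} this gives (iii).
\end{proof}

\begin{rem}
The last step applies equally at any other complex value of $\hbar$, and gives the Peter--Weyl theorem for the specialized affine Yangian. The proof of (i) cannot be carried out directly at $\hbar=0$. For instance, the central element $t_1^{-1}dt_2$ acts non--trivially on $\WW(\omega_0)$ \cite{Ko}, and its image lies in the radical of the contravariant form.
\end{rem}

\section{BGG reciprocity and extensions}

\subsection{}
For a graded module $M$ let $M\langle r\rangle$ be $M$ with its degrees raised by $r$. The irreducible graded objects of $\cC_\Pi$ are concentrated in one degree, so they are the $V(\mu)\langle r\rangle$ with $\mu\in\Pi$. Set
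$$K_{\lambda\mu}(q)=\sum_r\big[W(\lambda):V(\mu)\langle r\rangle\big]q^r,\qquad (q)_\lambda=\prod_{i\in I}(1-q)\cdots(1-q^{\lambda(h_i)}).$$
The polynomial $K_{\lambda\mu}$ vanishes unless $\mu\le\lambda$, and $K_{\lambda\lambda}=1$. By Proposition \ref{local} and Theorem \ref{hausel} these polynomials are determined by
$$\sum_\mu K_{\lambda\mu}(q)\ch V(\mu)=e^\lambda F_\lambda/F_0 .$$

For $\mu\in\Pi$ let $P_\Pi(\mu)$ be the largest quotient of $\U(\gcur)\otimes_{\U(\gaff)}V(\mu)$ which lies in $\cC_\Pi$.

\begin{thm}\label{BGG}
The module $P_\Pi(\mu)$ is projective in $\cC_\Pi$, and is the projective cover of $V(\mu)$ among graded modules. It has a finite filtration by graded submodules whose successive quotients are modules $\WW(\lambda)\langle r\rangle$ with $\lambda\in\Pi$, and
$$\big(P_\Pi(\mu):\WW(\lambda)\langle r\rangle\big)=\big[W(\lambda):V(\mu)\langle r\rangle\big]\qquad(\lambda\in\Pi,\ r\in\Z).$$
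\end{thm}

\begin{proof}
The module $P_\Pi(\mu)$ represents the functor $M\mapsto\Hom_{\gaff}(V(\mu),M)$ on $\cC_\Pi$. This functor is exact by \ref{trunc}, so $P_\Pi(\mu)$ is projective. It is generated by its part of degree zero, which is $V(\mu)$, so it is the graded projective cover. The surjection $\bS_\Pi1_\mu\to P_\Pi(\mu)$ has a graded splitting. Hence $P_\Pi(\mu)\cong\bS_\Pi e$ for an idempotent $e\in1_\mu\bS_\Pi1_\mu$ of degree zero, and $eM\cong\Hom_{\gaff}(V(\mu),M)$.

Consider the submodules $J_je$. By Theorem \ref{PW}(iii), with $\lambda=\lambda_j$,
$$J_je/J_{j-1}e\ \cong\ \WW(\lambda)\otimes_{A_\lambda}\WW(\lambda)^\tau e .$$
The graded $A_\lambda$--module $\WW(\lambda)^\tau e$ is a direct summand of $\WW(\lambda)^\tau1_\mu$, so it is free of finite rank. Its graded rank is the graded dimension of $W(\lambda)^\tau e$. The dual of the degree $r$ part of this space is
$$e\big(W(\lambda)[r]\big)^\vee\cong\Hom_{\gaff}\big(V(\mu),(W(\lambda)[r])^\vee\big).$$
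The $\gaff$--module $W(\lambda)[r]$ is completely reducible and admissible, so it is isomorphic to its dual. The graded rank is therefore $K_{\lambda\mu}(q)$. Only finitely many $\lambda\in\Pi$ lie above $\mu$, so the filtration is finite.
\end{proof}

\begin{cor}
For $\mu,\nu\in\Pi$ we have
$$\ch P_\Pi(\mu)=\sum_{\lambda\in\Pi}\frac{K_{\lambda\mu}(q)}{(q)_\lambda}\,\frac{e^\lambda F_\lambda}{F_0},\qquad
\sum_r\big[P_\Pi(\mu):V(\nu)\langle r\rangle\big]q^r=\sum_{\lambda\in\Pi}\frac{K_{\lambda\mu}(q)K_{\lambda\nu}(q)}{(q)_\lambda}.$$
Moreover $P_\Pi(\mu)$ is the reduction modulo $\hbar$ of a $\Y$--module which is free over $\C[\hbar]$.
\end{cor}

\begin{proof}
Since $\WW(\lambda)$ is free over $A_\lambda$, its character is $\ch W(\lambda)/(q)_\lambda$, and the formulas follow. The algebras $\bS_\Pi$ and $\bS^\hbar_\Pi$ have the same part of degree zero. So $\bS^\hbar_\Pi e$ is defined, and it is the required module by Theorem \ref{PW}(ii).
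\end{proof}

For example, Kodera's formula \cite{Ko} is $\ch W(\omega_0)=\ch V(\omega_0)\prod_{l\ge1}(1-qe^{-l\delta})^{-1}$. So if $\omega_0+l\delta\in\Pi$, the multiplicity of $\WW(\omega_0+l\delta)\langle r\rangle$ in $P_\Pi(\omega_0)$ is the number of partitions of $l$ into $r$ parts.

\subsection{}
We turn to extensions. The groups below are taken in the categories of all modules, graded or not. The deduction follows the usual pattern for highest weight categories, as in \cite{Kl}.

\begin{thm}\label{ext}
\begin{enumerate}
\item[(i)] For $\lambda\in\Pi$, the module $\WW(\lambda)$ has a finite projective resolution in $\cC_\Pi$. Its term of degree zero is $P_\Pi(\lambda)$, and its other terms are finite sums of modules $P_\Pi(\nu)\langle r\rangle$ with $\nu>\lambda$.
\item[(ii)] For $M,N\in\cC_\Pi$ and all $p$ we have $\Ext^p_{\cC_\Pi}(M,N)=\Ext^p_{\cC}(M,N)$.
\item[(iii)] For all $\lambda,\mu\in P_k^+$,
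$$\Ext^p_{\cC}\big(\WW(\lambda),W(\mu)^\vee\big)=\begin{cases}\C&\text{if $p=0$ and $\lambda=\mu$},\\0&\text{otherwise}.\end{cases}$$
\end{enumerate}
\end{thm}

\begin{proof}
In the filtration of $P_\Pi(\lambda)$ constructed above, the last quotient is $\WW(\lambda)$ and the others are modules $\WW(\nu)\langle r\rangle$ with $\nu>\lambda$. Part (i) follows by induction on the number of elements of $\Pi$ above $\lambda$.

An extension in $\cC$ involves finitely many modules, so $\Ext_\cC$ is the direct limit of the groups computed in the truncations. For (ii) it is thus enough to compare $\cC_\Pi$ with $\cC_{\Pi'}$ when $\Pi\subset\Pi'$. Let $\mu\in\Pi$. The finite set $\{\lambda\in\Pi'\setminus\Pi:\lambda>\mu\}$ is closed upwards in $\Pi'$, so we may place it first in the enumeration of $\Pi'$. The proof of Theorem \ref{BGG} then gives a submodule $L\subset P_{\Pi'}(\mu)$ filtered by modules $\WW(\lambda)$ with $\lambda\notin\Pi$, such that the quotient is filtered by modules $\WW(\lambda)$ with $\lambda\in\Pi$.

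If $\lambda\notin\Pi$, then $N\in\cC_\Pi$ has no dominant weight $\nu\ge\lambda$. So (i) gives $\Ext^p_{\cC_{\Pi'}}(L,N)=0$ for all $p\ge0$. It follows that $P_{\Pi'}(\mu)/L=P_\Pi(\mu)$, and that $\Ext^p_{\cC_{\Pi'}}(P_\Pi(\mu),N)=0$ for $p>0$. Every object of $\cC_\Pi$ is a quotient of a direct sum of modules $P_\Pi(\mu)$, because it is completely reducible over $\gaff$. A resolution of $M$ by such sums therefore computes $\Ext$ in both categories, and (ii) follows.

For (iii), take $\Pi$ containing $\lambda$ and $\mu$. The group in question is dual to
$$\Tor_p^{\bS_\Pi}\big(W(\mu)^\tau,\WW(\lambda)\big).$$
Suppose first that $\mu\le\lambda$, and use the resolution of $\WW(\lambda)$ in (i). The module $P_\Pi(\nu)$ is a summand of $\bS_\Pi1_\nu$, and $W(\mu)$ has no weight $\nu>\lambda$. So only the term $P_\Pi(\lambda)$ can contribute, and it contributes a space of dimension $K_{\mu\lambda}(1)=\delta_{\lambda\mu}$.

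Suppose next that $\mu\not\le\lambda$. Then $\WW(\lambda)$ has no weight $\nu\ge\mu$. Applying $\tau$ to the resolution of $\WW(\mu)$, we see that $\Tor_p(\WW(\mu)^\tau,\WW(\lambda))=0$ for all $p$. Since $\WW(\mu)$ is free over the polynomial ring $A_\mu$, the Koszul complex is a finite resolution of $W(\mu)$ by sums of copies of $\WW(\mu)$. So all the groups vanish in this case.
\end{proof}

\section{Representations of $\gtor$}

We now allow negative powers of $t_2$, which is the setting of \cite{CL}. The passage from $\gcur$ to $\gtor$ turns out to be a localization at one central element.

\subsection{}
The elements $c(r)=\sum_im_ih_{i,r}$ are central in $\gtor$. Let $Z=\C[c(1),\dots,c(k)]$, and let $\chi(u)\in Z[u]$ be the monic polynomial of degree $k$ whose roots have $c(1),\dots,c(k)$ as their first $k$ power sums. Put $\zeta=(-1)^k\chi(0)$. On $\WW(\lambda)$ the polynomial $\chi$ acts as
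$$\prod_{i,a}(u-z_{i,a})^{m_i}.$$
Hence $A_\lambda$ is a finite $Z$--module. By Theorem \ref{PW}, so is each space $1_{\gamma'}\bS_\Pi1_\gamma$. For $f=\sum f_ru^r$ with $f_r\in Z$, write $x_i^\pm(f)=\sum f_rx^\pm_{i,r}$ and $h_i(f)=\sum f_rh_{i,r}$.

\begin{lem}\label{CH}
For each $\gamma\in\overline\Pi$ there is an integer $N$ such that $x_i^\pm(\chi^Nf)1_\gamma=h_i(\chi^Nf)1_\gamma=0$ in $\bS_\Pi$ for all $i\in I$ and $f\in Z[u]$.
\end{lem}

\begin{proof}
Since $h_i(f)=[x^+_i(f),x^-_{i,0}]$, it suffices to treat $x_i^\pm$. We have $[h_{i,r},x_i^\pm(f)]=\pm2x_i^\pm(u^rf)$. So the kernel $\mathfrak a$ of the map
$$Z[u]\longrightarrow X=1_{\gamma\pm\alpha_i}\bS_\Pi1_\gamma,\qquad f\mapsto x_i^\pm(f)1_\gamma,$$
is an ideal. Let $(\fm,u-b)$ be a maximal ideal containing $\mathfrak a$, where $\fm$ is a maximal ideal of $Z$ and $b\in\C$. By the Nullstellensatz it is enough to show that $b$ is a root of the reduction $\chi_\fm\in\C[u]$ of $\chi$.

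By the Artin--Rees lemma, $Z[u]/(\fm,u-b)$ is a subquotient of the finite--dimensional space $X/\fm^lX$ for large $l$. So the operators $\ad h_{i,r}$, $r\ge0$, have the joint eigenvalue $(\pm2b^r)_r$ on that space. Now $X/\fm^lX$ is a weight space of the admissible module $\bS_\Pi1_\gamma/\fm^l\bS_\Pi1_\gamma$. The irreducible subquotients of this module are tensor products of evaluation modules at the roots $a$ of $\chi_\fm$. Hence the joint eigenvalues of left multiplication by the $h_{i,r}$ have the form $(\sum_an_aa^r)_r$. Applying $\tau$, the same is true of right multiplication. Thus the sequence $(b^r)_{r\ge0}$ is a linear combination of the sequences $(a^r)_{r\ge0}$, and $b$ must be one of the roots $a$.
\end{proof}

\begin{prop}\label{laurent}
Restriction identifies the weight modules of $\gtor$ with weights in $\overline\Pi$ with the objects of $\cC_\Pi$ on which $\zeta$ is invertible.
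\end{prop}

\begin{proof}
Let $\zeta$ be invertible on $M\in\cC_\Pi$. Then $u$ is a unit in $Z[\zeta^{-1}][u]/(\chi^N)$ for every $N$. For a Laurent polynomial $f$, define $x_i^\pm(f)$ and $h_i(f)$ on $M_\gamma$ by replacing $f$ with an element of $Z[\zeta^{-1}][u]$ congruent to it modulo a high power of $\chi$. By Lemma \ref{CH} the result does not depend on the choice. The relations \eqref{mry} with $c_2=0$ can be written as
$$[x_i^+(f),x_j^-(g)]=\delta_{ij}h_i(fg),\qquad [h_i(f),x_j^\pm(g)]=\pm a_{ij}x_j^\pm(fg),$$
and so on. They hold for $f,g\in Z[\zeta^{-1}][u]$ by linearity. On a given vector each of them involves only finitely many weight spaces, so they hold for Laurent polynomials. Thus $M$ is a $\gtor$--module.

Conversely, let $M$ be a $\gtor$--module with weights in $\overline\Pi$. For every $r$, the elements $x^+_{i,r}$, $x^-_{i,-r}$ and $h_i+rc_2$ span a copy of $sl_2$. It acts on $\bigoplus_lM_{\gamma+l\alpha_i}$, where the first two elements are nilpotent of an order independent of $r$. So $h_i+rc_2$ is diagonalizable there, with eigenvalues bounded independently of $r$. This forces $c_2=0$.

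Let $\zeta'$ be obtained from $\zeta$ by replacing each $c(r)$ with $c(-r)$. By \ref{weyl}, the central element $\zeta\zeta'-1$ kills every integrable highest weight module of level $k$ with $c_2=0$. Let $M^j$ be the submodule generated by $M_{\lambda_1},\dots,M_{\lambda_j}$. Then $M^j/M^{j-1}$ is a sum of such highest weight modules, and $M_\gamma\subset M^j$ if $\gamma^+=\lambda_j$. So $\zeta\zeta'-1$ is nilpotent on each $M_\gamma$, and $\zeta$ is invertible on $M$.

Finally, taking brackets with $h_{i,-r}$ and then with $x^-_{i,0}$ shows that the identities of Lemma \ref{CH} hold on $M$ for all $f\in Z[u^{\pm1}]$. The action of $\gtor$ is therefore the one constructed in the first paragraph.
\end{proof}

\subsection{}
It remains to state the results for $\gtor$, including reciprocity for the ungraded irreducible modules $V(\bpi)$. Let $\fm$ be a maximal ideal of $Z$. We say that $\bpi$ lies over $\fm$ if $\fm$ kills $V(\bpi)$. For a given highest weight there are finitely many such $\bpi$. Let $\widehat Z$ be the completion at $\fm$ and set $\widehat\bS_\Pi=\bS_\Pi\otimes_Z\widehat Z$.

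An admissible object of $\cC_\Pi$ is the direct sum of its generalized eigenspaces for $Z$, and the summand belonging to $\fm$ is an $\widehat\bS_\Pi$--module. If $\zeta\notin\fm$, then every $\widehat\bS_\Pi$--module is a $\gtor$--module by Proposition \ref{laurent}. For $\bpi$ of weight $\lambda$, let $\widehat A_\bpi$ be the corresponding completion of $A_\lambda$ and put $\widehat\WW(\bpi)=\WW(\lambda)\otimes_{A_\lambda}\widehat A_\bpi$.

\begin{thm}\label{ungraded}
\begin{enumerate}
\item[(i)] The weight modules of $\gtor$ with weights in $\overline\Pi$ are the modules over $\bS_\Pi[\zeta^{-1}]$. Theorem \ref{PW}(iii) holds for this algebra, with the global Weyl modules $\WW(\lambda)[\zeta^{-1}]$ of $\gtor$ and the algebras $A_\lambda[\zeta^{-1}]$.
\item[(ii)] Let $\bpi$ lie over $\fm$ and have weight $\mu\in\Pi$. Then $V(\bpi)$ has a projective cover $\widehat P_\Pi(\bpi)$ as an $\widehat\bS_\Pi$--module. It has a finite filtration by modules $\widehat\WW(\bpi')$, where $\bpi'$ lies over $\fm$ and has weight in $\Pi$, and
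$$\big(\widehat P_\Pi(\bpi):\widehat\WW(\bpi')\big)=\big[W(\bpi'):V(\bpi)\big].$$
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from Proposition \ref{laurent} and the exactness of localization.

For (ii), note that $\widehat Z$ is flat over $Z$ and that $A_\lambda\otimes_Z\widehat Z=\prod\widehat A_{\bpi'}$, where the product is over the $\bpi'$ of weight $\lambda$ lying over $\fm$. So Theorem \ref{PW} gives a chain of ideals in $\widehat\bS_\Pi$ with quotients
$$\bigoplus_{\bpi'}\widehat\WW(\bpi')\otimes_{\widehat A_{\bpi'}}\widehat\WW(\bpi')^\tau .$$
The algebra $1_\mu\widehat\bS_\Pi1_\mu$ is finite over the complete local ring $\widehat Z$, so it is semiperfect. Let $e$ be a primitive idempotent belonging to its one--dimensional module $1_\mu V(\bpi)$. Then $\widehat P_\Pi(\bpi)=\widehat\bS_\Pi e$ is a projective cover of $V(\bpi)$, and $\dim eM=[M:V(\bpi)]$ for every admissible $\widehat\bS_\Pi$--module $M$.

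Multiply the chain of ideals on the right by $e$. The module $\widehat\WW(\bpi')^\tau e$ is finitely generated and projective over the local ring $\widehat A_{\bpi'}$, so it is free. Its rank is
$$\dim W(\bpi')^\tau e=\dim eW(\bpi')^\vee=\big[W(\bpi')^\vee:V(\bpi)\big]=\big[W(\bpi'):V(\bpi)\big],$$
since irreducible modules are self--dual. This number vanishes unless the weight of $\bpi'$ is at least $\mu$, so the filtration is finite.
\end{proof}

\end{document}
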